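\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\st}[1]{\mathfrak{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\TWONEXP}{\textup{\textsf{2NEXPTIME}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[From GMSNP to Datalog]{The Ramsey Road from Guarded Monotone Strict NP to Datalog}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sentence of Guarded Monotone Strict NP (GMSNP) asks for a colouring of the tuples of a finite structure that avoids finitely many patterns. We prove that it is decidable whether the complement of such a problem is definable in Datalog. This question goes back to the work of Bienvenu, ten Cate, Lutz, and Wolter on ontology-mediated queries, and had been answered for the monadic logic MMSNP. Our algorithm runs in \TWONEXP, which is optimal by a lower bound of Bourhis and Lutz.

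The proof rests on the Ramsey-theoretic method with which Barsukov, Pinsker, and Rydval decided containment for GMSNP. We apply it to structures whose colours depend on local solutions of an unsolvable linear system. It follows that a connected sentence is Datalog-rewritable if and only if a finite structure computed from it has bounded width.

As a secondary contribution, we bound the number of variables needed in a rewriting, and we extend decidability to unions of conjunctive queries of any arity mediated by guarded or guarded-negation ontologies.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Guarded Monotone Strict NP} (GMSNP) is a logic for colouring problems with forbidden patterns, in which colours are given to edges and longer tuples. \emph{Datalog} is a logic for problems that are solved by propagating local information. We study the following question about the two.
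\begin{center}
\parbox{0.8\textwidth}{\it Given a finite set of forbidden colour-patterns, does a single Datalog program recognise exactly the uncolourable inputs?}
\end{center}

\subsection{A brief history of rewritability}

Feder and Vardi~\cite{FV} asked which finite-domain \emph{Constraint Satisfaction Problems} (CSPs) have \emph{bounded width}, meaning that their complement is definable in Datalog. They identified linear equations as an obstacle. Barto and Kozik~\cite{BK} proved that there is no other obstacle, which makes bounded width decidable.

Bienvenu, ten Cate, Lutz, and Wolter~\cite{BCLW} brought this theory to \emph{ontology-mediated queries}, where a Datalog rewriting allows a query to be evaluated by a database engine. They showed that atomic queries under ontologies in the description logic $\mathcal{ALC}$ correspond to CSPs. \emph{Unions of Conjunctive Queries} (UCQs) under such ontologies correspond to Feder and Vardi's vertex-colouring logic MMSNP. UCQs under ontologies in the guarded fragment GFO or the guarded-negation fragment GNFO correspond to GMSNP, which Madelaine~\cite{Mad} had studied in a different form. For the first of these three levels, they decided containment, first-order rewritability, and Datalog-rewritability.

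On the second level, Datalog-rewritability was the last of the three problems to be solved. Feier, Kuusisto, and Lutz~\cite{FKL} decided it under an additional assumption, and Mottet, Nagy, Pinsker, and Wrona~\cite{MNPW} decided it for all of MMSNP. On the third level, Barsukov, Pinsker, and Rydval~\cite{BPR} treat containment and first-order rewritability. We settle the remaining problem.

\subsection{The logic GMSNP}

Let $\tau$ be a finite relational signature. A \emph{GMSNP sentence} over $\tau$ has the form $\exists X_1,\dots,X_n\,\forall\bar x.\,\phi$, where $\phi$ is a conjunction of clauses over $\tau$ and $\sigma=\{X_1,\dots,X_n\}$. Every positive literal must have its symbol in $\sigma$, and all its variables must occur together in one negated relational atom of the same clause, its \emph{guard}. Negated equalities can be removed by identifying variables, so we omit them. An example is
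\begin{equation}\label{eq:triangle}
\begin{aligned}
\exists X\,\forall x,y,z\ &\big(C\Rightarrow X(x,y)\vee X(y,z)\vee X(z,x)\big)\\
{}\wedge{}&\big(C\Rightarrow\neg X(x,y)\vee\neg X(y,z)\vee\neg X(z,x)\big),
\end{aligned}
\end{equation}
where $C$ abbreviates $R(x,y)\wedge R(y,z)\wedge R(z,x)$. It asks for a 2-colouring of the arcs of a digraph without a monochromatic closed walk of length three.

In MMSNP, the symbols of $\sigma$ are unary and need no guards. Relativising all variables to a fresh unary input symbol turns an MMSNP sentence into a GMSNP sentence.

\subsection{Datalog-rewritability}

A sentence $\Phi$ is \emph{Datalog-rewritable} if some Datalog program, called a \emph{rewriting}, accepts exactly the finite structures that do not satisfy $\Phi$.

\medskip
\noindent\underline{\textbf{Datalog-rewritability for GMSNP}}\\
INSTANCE: A GMSNP sentence $\Phi$.\\
QUESTION: Is $\Phi$ Datalog-rewritable?
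\medskip

The relativisation above does not affect rewritability, since the fresh symbol can be added to or deleted from the rules of a program. Hence the lower bound for MMSNP carries over.

\begin{theorem}[Bourhis and Lutz~\cite{BL}]\label{thm:lower}
Datalog-rewritability is \TWONEXP-hard for MMSNP, and therefore for GMSNP.
\end{theorem}

\subsection{Primary contribution}

\begin{theorem}\label{thm:main}
Datalog-rewritability for GMSNP is in \TWONEXP.
\end{theorem}

\begin{corollary}
Datalog-rewritability for GMSNP is \TWONEXP-complete.
\end{corollary}

Our starting point is the key idea of~\cite{BPR}. One labels each tuple by the parts of forbidden patterns attached to it, and orders the domain. By a theorem of Hubi\v{c}ka and Ne\v{s}et\v{r}il, the resulting structures form a Ramsey class. An arbitrary colouring of a large input therefore contains a part where the colour of an increasing tuple depends only on its label. In~\cite{BPR}, the labels come from one sentence and the colours from another, and the finite table so obtained witnesses containment.

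We use labels of a different kind. To a connected sentence $\Phi$ we associate a finite structure $\st T_\Phi$ of types. It is easy to show that $\Phi$ is Datalog-rewritable if $\st T_\Phi$ has bounded width. Otherwise, the CSP of $\st T_\Phi$ has an instance $\st J$ that encodes a linear system which is locally solvable but unsolvable. We must turn $\st J$ into an input for $\Phi$ that defeats a given Datalog program. There are two difficulties.

First, the variables of $\st J$ stand for tuples, and its constraints prescribe overlaps that no structure need realise. We let the variables of $\st J$ supply the labels, so that the table produced by Ramsey's method is a solution of $\st J$. The Ramsey class must then forbid enough patterns to keep the input locally colourable, although there is no global colouring to refer to. We achieve this with \emph{conditional colours}. These are facts of the form ``this tuple is red if these unknowns have these values''. A pattern is forbidden when its conditions are jointly a local solution.

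Second, a few vertices of the Ramsey witness can be incident with conditions on unboundedly many unknowns, and a Datalog program can aggregate all of them. We show that a bounded number of these unknowns is representative for the rest. This lets us colour every structure of small treewidth that maps to the witness.

\subsection{Secondary contribution}

Let $w(\Phi)\ge1$ be the least number bounding both the arities of the symbols of $\Phi$ and the number of variables in each clause.

\begin{theorem}\label{thm:secondary}\leavevmode
\begin{enumerate}
\item Every Datalog-rewritable GMSNP sentence $\Phi$ has a rewriting with auxiliary symbols of arity at most $2w(\Phi)$ and at most $3w(\Phi)$ variables per rule.
\item Datalog-rewritability is decidable for ontology-mediated queries of any arity in the languages $(\mathrm{GFO},\mathrm{UCQ})$ and $(\mathrm{GNFO},\mathrm{UCQ})$.
\end{enumerate}
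\end{theorem}

\subsection{Outline}

Section~\ref{sec:prelim} collects notation and known results. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:closer} proves Theorem~\ref{thm:secondary} and explains the role of the linear order.

\subsection{Related work}

Expressibility in Datalog has been characterised by pebble games for $\omega$-categorical CSPs~\cite{BD} and for guarded second-order logic~\cite{BKR}. These characterisations apply to GMSNP but give no decision procedure. Unlike over finite domains, no system of polymorphism identities characterises Datalog for $\omega$-categorical CSPs~\cite{BR}.

Our structure $\st T_\Phi$ is a variant of the type structure of Bodirsky and Mottet~\cite{BM}, which is also used in~\cite{MNPW,BPR}. In our variant, a type may only be restricted along increasing maps. The need for an external order was observed before in~\cite{MNP,BPR}. The computational complexity of edge-colouring problems is studied in~\cite{BMP,BFHP}; we do not use these results.

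Three further tools are borrowed. The linear systems are those of Tseitin~\cite{Tse}, whose local solvability is a standard source of lower bounds~\cite{BW,ABD}. Conditional facts go back to Imieli\'nski and Lipski~\cite{IL}. Representative families are due to Monien~\cite{Mon}, and our use of them resembles the use of sunflowers in Razborov's approximation method~\cite{Raz}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. For an $n$-tuple $\bar a$ and $g\colon[m]\to[n]$, we put $\bar a\circ g=(a_{g(1)},\dots,a_{g(m)})$. ``Increasing'' means strictly increasing. A partial map is identified with its set of pairs.

\subsection{Structures}

Unless stated otherwise, structures are finite and possibly empty, and signatures are finite and relational with positive arities. The domain of $\st A$ is $A$, and its $\tau$-reduct is $\st A^\tau$. We write $\st A\to\st B$ if there is a homomorphism, and $\st A+\st B$ for the disjoint union. A set of atoms is viewed as a structure on the variables occurring in it. A structure is \emph{$\F$-free} if no member of $\F$ has a homomorphism to it. A tuple is \emph{guarded} if all its entries occur in a single tuple of a $\tau$-relation.

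A structure has \emph{treewidth less than $k$} if there is a rooted tree whose nodes carry sets of at most $k$ elements, called \emph{bags}, with two properties. Every tuple of a relation lies in a bag, and the bags containing any given element form a non-empty subtree.

\subsection{Logic}

A \emph{Datalog program} is a finite set of rules whose head is an atom with an auxiliary symbol and whose body is a conjunction of atoms. Variables range over the domain of the input. The program \emph{accepts} if it derives a distinguished nullary symbol, its \emph{goal}. An \emph{$(l,k)$-program} has auxiliary symbols of arity at most $l$ and at most $k$ variables per rule.

A sentence $\Phi$ has \emph{bounded treewidth duality} if there is $k$ such that, for every $\st A\not\models\Phi$, there is $\st B\not\models\Phi$ of treewidth less than $k$ with $\st B\to\st A$. Unfolding a derivation of the goal gives the following.

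\begin{lemma}[\cite{FV}]\label{lem:unfold}
Every Datalog-rewritable sentence has bounded treewidth duality.
\end{lemma}

A structure $\st T$ has \emph{bounded width} if some Datalog program accepts exactly the structures without a homomorphism to $\st T$. A formula is \emph{primitive positive} (pp) if it is an existentially quantified conjunction of atoms and equalities. A \emph{pp-power} of $\st T$ is a structure on some $T^d$ whose relations, read as relations on $T$, are pp-definable in $\st T$. We say that $\st T$ \emph{pp-constructs} $\st L$ if $\st L\to\st P\to\st L$ for a pp-power $\st P$ of $\st T$. For a prime $p$, let $\st L_p$ be the structure on $\Zp$ with the relations $x+y+z=a$ for $a\in\Zp$.

\begin{theorem}\label{thm:finite}
Let $\st T$ be a finite structure.
\begin{enumerate}
\item If $\st T$ does not have bounded width, then it pp-constructs $\st L_p$ for some prime $p$ \textup{(\cite{BK,BOP}; see also~\cite{BKW})}.
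\item If $\st T$ has bounded width and its relations are at most binary, then a $(2,3)$-program witnesses this \textup{\cite{Barto}}.
\item Deciding whether a given $\st T$ has bounded width is in \textup{\textsf{NP}} \textup{\cite{CL}}.
\end{enumerate}
\end{theorem}

A sentence is \emph{contained} in another if every finite model of the first satisfies the second.

\begin{theorem}[\cite{BPR}]\label{thm:containment}
Containment for GMSNP is in \TWONEXP.
\end{theorem}

\subsection{Structural Ramsey theory}

A class $\mathcal K$ has the \emph{Ramsey property} if, for all $\st A,\st B\in\mathcal K$ and every finite set $C$, there is $\st W\in\mathcal K$ as follows. For every $C$-colouring of the embeddings of $\st A$ into $\st W$, there is an embedding $u$ of $\st B$ into $\st W$ such that all maps $u\circ v$, with $v$ an embedding of $\st A$ into $\st B$, have the same colour. By iterating, one obtains a single $\st W$ and a single $u$ that work for finitely many structures $\st A$ at once.

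A \emph{piece} of a structure $\st F$ is a proper substructure $\st P$ together with a non-empty tuple $\bar r$ of distinct elements of $P$, its \emph{root}, such that every tuple of a relation of $\st F$ lies in $P$ or in $\bar r\cup(F\setminus P)$. A tuple $\bar a$ \emph{satisfies} this piece in $\st A$ if some homomorphism $\st P\to\st A$ sends $\bar r$ to $\bar a$. Given $\F$, let $\st A^{\mathrm{pc}}$ be the expansion of $\st A$ that has, for each piece of a member of $\F$, the relation of all tuples satisfying it.

\begin{theorem}[Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{HN}; see {\cite[Thm.~A.4]{BMM}} and~\cite{BPR}]\label{thm:HN}
Let $\F$ be a finite set of finite connected structures. The class of all linearly ordered substructures of the structures $\st A^{\mathrm{pc}}$, for $\F$-free $\st A$, has the Ramsey property.
\end{theorem}

We use the method of~\cite{BPR} in the following finite form.

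\begin{lemma}\label{lem:canon}
Let $\F$ be as above, and let $J$ and $C$ be finite sets. For $x\in J$, let $\st M_x$ be $\F$-free and let $\bar b_x$ be a tuple of distinct elements of $M_x$. Then there is an $\F$-free structure $\st W$ such that, for every map $\chi$ from the tuples over $W$ to $C$, there are embeddings $u_x\colon\st M_x\to\st W$ with
\[
\chi\big(u_x(\bar b_x\circ\iota)\big)=\chi\big(u_y(\bar b_y)\big)
\]
whenever $\iota$ is increasing and $\bar b_y\mapsto\bar b_x\circ\iota$ is a partial isomorphism from $\st M_y^{\mathrm{pc}}$ to $\st M_x^{\mathrm{pc}}$.
\end{lemma}

\begin{proof}
The members of $\F$ are connected. Hence the disjoint union $\st M$ of the $\st M_x$ is $\F$-free, and every connected component of a piece meets its root. The latter implies that each $\st M_x^{\mathrm{pc}}$ is a substructure of $\st M^{\mathrm{pc}}$.

Order $M$ so that every $\bar b_x$ is increasing. Put $\st B=(\st M^{\mathrm{pc}},<)$, and let $\st B_y$ be its substructure on $\bar b_y$. Each map $\bar b_y\mapsto\bar b_x\circ\iota$ as in the statement embeds $\st B_y$ into $\st B$. Apply Theorem~\ref{thm:HN} to $\st B$ and all the $\st B_y$, and let $\st W$ be the reduct of the witness to the original signature. Given $\chi$, colour an embedding $v$ of $\st B_y$ by $\chi(v(\bar b_y))$. The restrictions of the resulting embedding of $\st B$ are the required $u_x$.
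\end{proof}

\section{Datalog-rewritability}\label{sec:main}

Two parameters of a sentence $\Phi$ are used throughout:
\begin{itemize}
\item $w=w(\Phi)$, which bounds the arities and the number of variables per clause;
\item $\ell\ge1$, which bounds the number of literals per clause.
\end{itemize}
A sentence with an empty clause is false and trivially rewritable, so we assume that there is no such clause.

\subsection{Connectedness}\label{sec:connected}

Let $\sigma^\pm$ consist of the symbols $X\in\sigma$ and a copy $\overline X$ of each. We call these symbols \emph{colours}. The \emph{pattern} of a clause is the set of its negated atoms, together with $\overline X(\bar x)$ for each positive literal $X(\bar x)$. Let $\F$ be the set of patterns of $\Phi$. A $(\tau\cup\sigma^\pm)$-structure is \emph{valid} if
\begin{enumerate}[label=(V\arabic*)]
\item it is $\F$-free, and
\item for every $X\in\sigma$, every guarded tuple of matching length is in $X$ or in $\overline X$.
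\end{enumerate}

\begin{lemma}\label{lem:valid}
A $\tau$-structure satisfies $\Phi$ if and only if it has a valid expansion.
\end{lemma}

\begin{proof}
Given relations $X$ witnessing $\Phi$, let $\overline X$ be the complement of $X$. Conversely, take a valid expansion and let $X'$ be the set of guarded tuples in $X$. Suppose that an assignment falsifies a clause under the relations $X'$. Then all negated atoms of the clause hold, and their tuples are guarded. The tuple of a positive literal $X(\bar x)$ lies in its guard, so it is guarded too. It is not in $X'$, hence it is in $\overline X$. The assignment is thus a homomorphism from the pattern, contrary to (V1).
\end{proof}

Colours can be pulled back along homomorphisms, so $\st A\to\st B$ and $\st B\models\Phi$ imply $\st A\models\Phi$. We call $\Phi$ \emph{connected} if all its patterns are connected. The models of a connected sentence are closed under disjoint unions.

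Bodirsky, Kn\"auer, and Starke~\cite{BKS} showed that every GMSNP sentence is equivalent to a disjunction of connected ones. Indeed, a universally quantified clause is equivalent to the disjunction of its universally quantified connected components. So one takes a disjunct for each way of choosing one component from every clause. This takes exponential time, and neither the size nor $w$ increases in a disjunct.

\begin{lemma}\label{lem:disjuncts}
Let $\Phi_1,\dots,\Phi_m$ be connected, with none contained in another. If $\Phi=\bigvee_i\Phi_i$ has bounded treewidth duality, then so does every $\Phi_i$.
\end{lemma}

\begin{proof}
We adapt the argument for first-order logic from~\cite{BMM,BPR}. Let $k$ witness the duality of $\Phi$, and fix $i$. For each $j\ne i$ take a model of $\Phi_i$ that does not satisfy $\Phi_j$, and let $\st A_i$ be the disjoint union of these. If $\st A\not\models\Phi_i$, then $\st A+\st A_i\not\models\Phi$. So there is $\st B\to\st A+\st A_i$ of treewidth less than $k$ with $\st B\not\models\Phi$. Write $\st B=\st B'+\st B''$ with $\st B'\to\st A$ and $\st B''\to\st A_i$. Since $\st B''\models\Phi_i$ and $\st B\not\models\Phi_i$, we get $\st B'\not\models\Phi_i$.
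\end{proof}

Until Section~\ref{sec:proof}, we fix a connected sentence $\Phi$.

\subsection{The structure of types}\label{sec:types}

A \emph{fragment} is a subset of a pattern, or a subset of $\{R(y_1,\dots,y_r)\}$ for $R\in\tau\cup\sigma^\pm$ and fixed distinct variables $y_i$. An \emph{$n$-probe} is a pair $(Q,g)$, where $Q$ is a fragment and $g$ is a partial map from the variables of $Q$ to $[n]$. An $n$-tuple $\bar a$ \emph{satisfies} it in $\st N$ if some homomorphism $Q\to\st N$ sends each $y\in\dom g$ to $a_{g(y)}$.

The \emph{type} $\tp_{\st N}(\bar a)$ consists of the length $n$ and the set of $n$-probes that $\bar a$ satisfies. In particular, it records whether an atom $R(\bar a\circ g)$ holds, in which case we say that it \emph{contains $R(g)$}. For a type $t$ of length $n$ and $\iota\colon[m]\to[n]$, let $t\circ\iota$ be the set of $m$-probes $(Q,g)$ with $(Q,\iota\circ g)\in t$. Then $\tp_{\st N}(\bar a\circ\iota)=\tp_{\st N}(\bar a)\circ\iota$.

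The domain of $\st T_\Phi$ is the set of types of tuples of length $1,\dots,w$ in valid structures. For all $m\le n\le w$, it has the following relations:
\begin{itemize}
\item for $R\in\tau$ of arity $r$ and $g\colon[r]\to[n]$, the set $\At_{n,R,g}$ of types of length $n$ that contain $R(g)$;
\item for \emph{increasing} $\iota\colon[m]\to[n]$, the set $\Res_{n,\iota}$ of pairs $(t,t\circ\iota)$ with $t$ of length $n$.
\end{itemize}

\begin{lemma}\label{lem:compute}
The structure $\st T_\Phi$ can be computed in doubly exponential time.
\end{lemma}

\begin{proof}
There are exponentially many probes. Validity passes to substructures, so it suffices to keep the tuple and one witness for each probe that it satisfies. Every type is therefore realised in a valid structure of size at most some exponential $N$. As $N^w$ is still exponential, we can inspect all such structures in doubly exponential time.
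\end{proof}

\begin{proposition}\label{prop:easy}
If $\st T_\Phi$ has bounded width, then $\Phi$ has a rewriting that is a $(2w,3w)$-program.
\end{proposition}

\begin{proof}
For a $\tau$-structure $\st A$, define $\st I(\st A)$ on the set of tuples over $A$ of length $1,\dots,w$. Put $\bar a\in A^n$ into $\At_{n,R,g}$ if $R(\bar a\circ g)$ holds, and put every $(\bar a,\bar a\circ\iota)$ with $\bar a\in A^n$ into $\Res_{n,\iota}$. We claim that $\st A\models\Phi$ if and only if $\st I(\st A)\to\st T_\Phi$.

If $\st N$ is a valid expansion of $\st A$, then $\tp_{\st N}$ is such a homomorphism. Conversely, let $f\colon\st I(\st A)\to\st T_\Phi$, and order $A$ arbitrarily. For an increasing tuple $\bar c$ of length at most $w$ and a colour $Y$, let $Y(\bar c\circ g)$ hold if and only if $f(\bar c)$ contains $Y(g)$. This is well defined: by the relations $\Res$, the outcome equals that for the increasing enumeration of the entries of $\bar c\circ g$.

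If $f(\bar c)=\tp_{\st N}(\bar b)$ with $\st N$ valid, then $\bar c\mapsto\bar b$ preserves all atoms and reflects the colour atoms. Both the image of a pattern and a tuple of a $\tau$-relation have at most $w$ elements. Hence our expansion inherits (V1) and (V2), which proves the claim.

Now take a $(2,3)$-program for $\st T_\Phi$ from Theorem~\ref{thm:finite}. We simulate its run on $\st I(\st A)$ by a program over $\tau$. In each rule, replace the variables by tuples of variables, using all choices of lengths in $[w]$ that fit the input atoms of the rule. Index the auxiliary symbols by these lengths. Replace $\At_{n,R,g}(\bar x)$ by $R(\bar x\circ g)$, and eliminate $\Res_{n,\iota}(\bar x,\bar y)$ by identifying $\bar y$ with $\bar x\circ\iota$. The result is the required program.
\end{proof}

\subsection{Local solutions}

We turn to the converse of Proposition~\ref{prop:easy}. Given a set $E$ of \emph{unknowns}, an \emph{assignment} is a partial map from $E$ to $\Zp$. An assignment \emph{on} $D$ has domain exactly $D$. In the next lemma, it matters that $\Delta$ does not depend on $K$.

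\begin{lemma}\label{lem:good}
For every prime $p$ and every $s$ there is $\Delta$ such that the following exist for every $K$: a finite set $E$; an unsolvable system of equations $e_1+e_2+e_3=a$ over $\Zp$ with unknowns in $E$; a reflexive and symmetric relation \emph{near} on $E$, under which each unknown is near at most $\Delta$ unknowns; and a family of \emph{good} assignments such that
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item the empty assignment is good, restrictions of good assignments are good, and a good assignment satisfies all equations whose unknowns lie in its domain;
\item if $\alpha$ is good, $\dom\alpha\subseteq D$, and $|D|\le K$, then $\alpha$ extends to a good assignment on $D$;
\item an assignment with at most $s$ unknowns is good if all its restrictions to sets of pairwise near unknowns are good.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\delta(U)$ for the set of edges leaving a vertex set $U$. There are $\eta>0$ and arbitrarily large bipartite cubic graphs $H=(V,E)$ in which $|\delta(U)|\ge\eta|U|$ whenever $|U|\le|V|/2$; see, e.g.,~\cite{MSS}. Call such sets $U$ \emph{small}. Choose $H$ with $|V|\ge4K/\eta$.

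The equation of a vertex says that its three edges sum to $0$, except at one vertex, where they sum to $1$. Given $U$, add the equations of its vertices on one side of the bipartition and subtract those on the other side. The resulting \emph{cut equation} involves only $\delta(U)$. For $U=V$ it reads $0=\pm1$, so the system is unsolvable. Call $\alpha$ good if it satisfies the cut equation of every small $U$ with $\delta(U)\subseteq\dom\alpha$. Then (G1) is immediate.

For (G2), consider the small sets $U$ with $\delta(U)\subseteq D$. Each has size at most $K/\eta\le|V|/4$, so the union of two of them is again one of them. Let $U_0$ be the largest. In each component of $H-\dom\alpha$, choose a spanning tree and a root, outside $U_0$ if possible. Give the value $0$ to all unassigned edges outside these trees. Then assign the tree edges, starting from the leaves, so that all equations except possibly those of the roots hold. If a root is in $U_0$, then its component is small and its cut equation holds, so the equation of the root holds too. All equations in $U_0$ are now satisfied, and hence the restriction to $D$ is good.

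For (G3), call two edges near if they have endpoints at distance at most $s/\eta$. Since $H$ is cubic, this gives a bound $\Delta$ depending only on $s$. Suppose that $\alpha$ has at most $s$ unknowns and violates the cut equation of a small $U$ with $\delta(U)\subseteq\dom\alpha$. Then it violates the cut equation of a connected component $U'$ of $H[U]$. As $|U'|\le s/\eta$, the edges of $\delta(U')$ are pairwise near, and the restriction of $\alpha$ to them is not good.
\end{proof}

Until Section~\ref{sec:proof}, assume that $\st T_\Phi$ does not have bounded width. Fix $p$ such that $\st T_\Phi$ pp-constructs $\st L_p$, put $s=3\ell$, and take $\Delta$ from Lemma~\ref{lem:good}. We apply that lemma with a parameter $K\ge s+12$, which will be chosen in Proposition~\ref{prop:treewidth}.

\begin{lemma}\label{lem:instance}
There is a structure $\st J\not\to\st T_\Phi$ with the following property. Every $x\in J$ has a set $D_x$ of at most three unknowns and a map $f_x$ from the good assignments on $D_x$ to $T_\Phi$, whose values all have the same length. If $\alpha$ is good and its domain includes $D_x$ for each element $x$ of an atom of $\st J$, then the values $f_x(\alpha):=f_x(\alpha|_{D_x})$ satisfy that atom in $\st T_\Phi$.
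\end{lemma}

\begin{proof}
Let $\st P$ be a $d$-dimensional pp-power of $\st T_\Phi$ with homomorphisms $\lambda\colon\st L_p\to\st P$ and $\st P\to\st L_p$. Take a $d$-tuple $\bar x_e$ of variables for each unknown $e$. For each equation $e_1+e_2+e_3=a$, write the pp-definition of the corresponding relation of $\st P$ on $(\bar x_{e_1},\bar x_{e_2},\bar x_{e_3})$, with fresh quantified variables. The conjunction $\psi$ of all resulting atoms and equalities is unsatisfiable in $\st T_\Phi$, because $\st P\to\st L_p$.

For $x$ in $\bar x_e$, let $D_x=\{e\}$ and let $f_x(\alpha)$ be the corresponding coordinate of $\lambda(\alpha(e))$. For the quantified variables $x$ of an equation, let $D_x=\{e_1,e_2,e_3\}$. A good $\alpha$ on this set satisfies the equation, so we can choose the values $f_x(\alpha)$ to be witnesses for the pp-definition. Each conjunct of $\psi$ now holds under every good assignment defined on the sets $D_x$ of its variables. To see this, restrict the assignment to these sets and extend it to $\{e_1,e_2,e_3\}$.

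Call $x$ and $y$ \emph{equivalent} if $f_x(\alpha)=f_y(\alpha)$ for all good $\alpha$ on $D_x\cup D_y$. This relation is transitive, by (G2) for at most nine unknowns. Let $\st J$ arise from $\psi$ by identifying variables along its equalities, keeping $D_x$ and $f_x$ from one representative of each class. Each variable is equivalent to its representative. So the claim about atoms follows from (G2) for at most twelve unknowns.

Finally, delete the elements that occur in no atom. For each remaining $x$, an atom containing it prescribes the length of all values of $f_x$.
\end{proof}

\subsection{Conditional colours}

A \emph{condition} is a good assignment with at most three unknowns. Let $\tau^{\mathrm c}$ consist of $\tau$ and a copy $Y_\alpha$ of each colour $Y$ for each condition $\alpha$. We read $Y_\alpha(\bar a)$ as ``$\bar a$ has colour $Y$ if $\alpha$ holds''.

A \emph{conditioning} of a fragment replaces each of its colour atoms $Y(\bar y)$ by some $Y_\alpha(\bar y)$, where $\alpha$ may depend on the atom. Its \emph{demand} is the union of the conditions used, a set of at most $s$ pairs. The conditioning is \emph{coherent} if its demand is a good assignment. Let $\F^{\mathrm c}$ be the set of coherent conditionings of patterns. It is a finite set of connected structures.

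A $\tau^{\mathrm c}$-structure is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item it is $\F^{\mathrm c}$-free, and
\item for every $X\in\sigma$ and every guarded tuple $\bar a$ of matching length, there is a set $D_{X,\bar a}$ of at most three unknowns such that $X_\alpha(\bar a)$ or $\overline X_\alpha(\bar a)$ holds for each good $\alpha$ on $D_{X,\bar a}$.
\end{enumerate}

\begin{proposition}\label{prop:ramsey}
There is an admissible structure $\st G$ with $\st G^\tau\not\models\Phi$.
\end{proposition}

\begin{proof}
Take $\st J$ from Lemma~\ref{lem:instance}. The proof has four steps.

\smallskip\emph{Step 1: A structure for each variable.}
For $t\in T_\Phi$, fix a valid structure $\st N_t$ and a tuple $\bar a_t$ of type $t$ in it. We may assume that $\bar a_t$ has distinct entries, because pulling all relations back to $N_t\times[w]$ preserves validity and types.

Let $\Omega$ be the set of good assignments with at most $s$ unknowns. For $x\in J$, let $I_x$ be the set of pairs $(\omega,\alpha)$ such that $\omega\in\Omega$, $\alpha$ is an assignment on $D_x$, and $\omega\cup\alpha$ is a good assignment. By (G2), every $\omega\in\Omega$ occurs in such a pair. Define a $\tau^{\mathrm c}$-structure $\st M_x$ on
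\[
M_x=\prod_{(\omega,\alpha)\in I_x}N_{f_x(\alpha)}
\]
as follows. A $\tau$-atom holds if it holds in every coordinate. An atom $Y_\beta(\bar m)$ holds if $Y(\bar m)$ holds in every coordinate $(\omega,\alpha)$ with $\beta\subseteq\omega$. Let $\bar b_x$ be the tuple whose projection to $(\omega,\alpha)$ is $\bar a_{f_x(\alpha)}$. Its entries are distinct.

The structure $\st M_x$ is $\F^{\mathrm c}$-free. Indeed, suppose that a coherent conditioning of a pattern, with demand $\omega$, maps to $\st M_x$. Projecting to a coordinate $(\omega,\alpha)$ would map the pattern to a valid structure.

\smallskip\emph{Step 2: Constraints become partial isomorphisms.}

\begin{claim}\label{claim:iso}
If $\Res_{n,\iota}(x,y)$ holds in $\st J$, then $\bar b_y\mapsto\bar b_x\circ\iota$ is a partial isomorphism from $\st M_y^{\mathrm{pc}}$ to $\st M_x^{\mathrm{pc}}$, where pieces are taken with respect to $\F^{\mathrm c}$.
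\end{claim}

\begin{proof}
Every $\tau^{\mathrm c}$-atom and every piece is expressed by a pair $(Q^{\mathrm c},g)$, where $(Q,g)$ is a probe and $Q^{\mathrm c}$ is a conditioning of $Q$. So it suffices to show that $\bar b_y$ and $\bar b_x\circ\iota$ satisfy the same such pairs.

For $\omega\in\Omega$, let $Q_\omega\subseteq Q$ consist of the $\tau$-atoms and of those colour atoms whose condition is a subset of $\omega$. This is a fragment. Let $g_\omega$ be the restriction of $g$ to its variables. A map is a homomorphism from $Q^{\mathrm c}$ to $\st M_y$ exactly if its projection to each $(\omega,\alpha)$ is a homomorphism from $Q_\omega$. The projections can be chosen independently. Therefore
\begin{align*}
\bar b_y\text{ satisfies }(Q^{\mathrm c},g)&\iff(Q_\omega,g_\omega)\in f_y(\alpha)\text{ for all }(\omega,\alpha)\in I_y,\\
\bar b_x\circ\iota\text{ satisfies }(Q^{\mathrm c},g)&\iff(Q_\omega,g_\omega)\in f_x(\alpha)\circ\iota\text{ for all }(\omega,\alpha)\in I_x.
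\end{align*}
By (G1) and (G2), in both lines we may instead let $\omega$ range over $\Omega$ and $\alpha$ over the good extensions of $\omega$ to $\dom\omega\cup D_x\cup D_y$. For these, $f_y(\alpha)=f_x(\alpha)\circ\iota$ by Lemma~\ref{lem:instance}.
\end{proof}

\emph{Step 3: The Ramsey witness.}
Let $\st W$ be given by Lemma~\ref{lem:canon} for $\F^{\mathrm c}$, the pairs $(\st M_x,\bar b_x)$, and $C=T_\Phi$. Let $\st G$ have domain $W$. Its atoms are the images, under all embeddings $\st M_x\to\st W$, of those atoms of $\st M_x$ whose entries lie in $\bar b_x$. As $\st G\to\st W$, condition (A1) holds.

To check (A2), let $X\in\sigma$ and let $\bar a$ be guarded in $\st G$. Then $\bar a=u(\bar b_x\circ g')$, where $u$ is an embedding of some $\st M_x$, a $\tau$-atom $R(\bar b_x\circ g)$ holds in $\st M_x$, and the range of $g'$ is included in that of $g$. We take $D_{X,\bar a}=D_x$.

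Let $\alpha$ be good on $D_x$. Since $(\alpha,\alpha)\in I_x$, the type $f_x(\alpha)$ contains $R(g)$. By (V2), it contains $Y(g')$ for some $Y\in\{X,\overline X\}$. Every $(\omega,\alpha')\in I_x$ with $\alpha\subseteq\omega$ has $\alpha'=\alpha$. Hence $Y_\alpha(\bar b_x\circ g')$ holds in $\st M_x$, and $Y_\alpha(\bar a)$ holds in $\st G$.

\smallskip\emph{Step 4: A colouring would solve $\st J$.}
Suppose that $\st G^\tau$ has a valid expansion $\st N$. Apply Lemma~\ref{lem:canon} to a map $\chi$ that equals $\tp_{\st N}$ on tuples of length $1,\dots,w$, and put $f(x)=\tp_{\st N}(u_x(\bar b_x))$.

If $\At_{n,R,g}(x)$ holds in $\st J$, then all values of $f_x$ contain $R(g)$. So $R(\bar b_x\circ g)$ holds in $\st M_x$, its image holds in $\st G$, and $f(x)$ contains $R(g)$. If $\Res_{n,\iota}(x,y)$ holds in $\st J$, then Claim~\ref{claim:iso} gives
\[
f(x)\circ\iota=\tp_{\st N}\big(u_x(\bar b_x\circ\iota)\big)=\tp_{\st N}\big(u_y(\bar b_y)\big)=f(y).
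\]
Thus $f$ is a homomorphism $\st J\to\st T_\Phi$, a contradiction.
\end{proof}

\subsection{Colouring along a tree}

We now show that an admissible structure contains no obstruction of small treewidth. Let $\W$ be a family of assignments with at most $s$ unknowns each. An assignment $\omega$ \emph{$j$-forces} $\W$ if, for every set $Z$ of at most $j$ unknowns, some $\beta\in\W$ satisfies $\beta|_Z\subseteq\omega$. In words, some member of $\W$ asks for nothing on $Z$ beyond what $\omega$ provides. Forcing at one level implies forcing at all lower levels. Put $r(j)=s(s+1)^{pj}$.

\begin{lemma}\label{lem:represent}
There is a set $D(\W,j)$ of at most $r(j)$ unknowns with the following property. For all $\omega$ and all $Z$ with $|Z|\le j$, if some $\beta\in\W$ satisfies $\beta|_Z\subseteq\omega$, then so does some $\beta\in\W$ with $\dom\beta\subseteq D(\W,j)$. In particular, whether $\omega$ $j$-forces $\W$ depends only on the restriction of $\omega$ to $D(\W,j)$.
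\end{lemma}

\begin{proof}
Following~\cite{Mon}, we show by induction on $q$ that $\W$ has a subfamily $\W'$ of size at most $(s+1)^q$ such that every set $S$ of at most $q$ pairs that is disjoint from a member of $\W$ is disjoint from a member of $\W'$.

If $\W$ is non-empty, put any $\beta_0\in\W$ into $\W'$. This suffices for $q=0$. For $q>0$ and each pair $c\in\beta_0$, add the subfamily obtained for $q-1$ from $\{\beta\in\W: c\notin\beta\}$. If $S$ meets $\beta_0$ in $c$, then the induction hypothesis applies to $S\setminus\{c\}$. The size is at most $1+s(s+1)^{q-1}\le(s+1)^q$.

Now $\beta|_Z\subseteq\omega$ says that $\beta$ is disjoint from $(Z\times\Zp)\setminus\omega$. So take $q=pj$, and let $D(\W,j)$ be the union of the domains of the members of $\W'$.
\end{proof}

\begin{lemma}\label{lem:combine}
Let $\W_1$ and $\W_2$ be families of good assignments such that $|\beta_1|+|\beta_2|\le s$ for all $\beta_i\in\W_i$. Suppose that a good assignment $\omega$ $j'$-forces both, where $j'=j+\Delta\cdot r(j+\Delta s)$. Then $\omega$ $j$-forces the family of those unions $\beta_1\cup\beta_2$, with $\beta_i\in\W_i$, that are good assignments.
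\end{lemma}

\begin{proof}
For a set $D$ of unknowns, let $D^+$ be the set of unknowns near a member of $D$. Let $|Z|\le j$ and put $D=D(\W_2,j+\Delta s)$. Since $|Z\cup D^+|\le j'$, there is $\beta_1\in\W_1$ whose restriction to $Z\cup D^+$ is a subset of $\omega$. The set $Z\cup(\dom\beta_1)^+$ has size at most $j+\Delta s\le j'$. By Lemma~\ref{lem:represent}, there is $\beta_2\in\W_2$ with $\dom\beta_2\subseteq D$ whose restriction to this set is a subset of $\omega$.

Thus each $\beta_i$ agrees with $\omega$ on those of its unknowns that lie in $Z$ or are near an unknown of the other. In particular, $\beta=\beta_1\cup\beta_2$ is a function and $\beta|_Z\subseteq\omega$.

Let $S\subseteq\dom\beta$ consist of pairwise near unknowns. If $S$ meets both domains, then $\beta|_S\subseteq\omega$. Otherwise, $\beta|_S$ is a restriction of $\beta_1$ or of $\beta_2$. In both cases $\beta|_S$ is good, so $\beta$ is good by (G3).
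\end{proof}

\begin{proposition}\label{prop:treewidth}
For every $k\ge1$, the parameter $K$ can be chosen so that the following holds. If $\st G$ is admissible and $\st A\to\st G^\tau$ has treewidth less than $k$, then $\st A\models\Phi$.
\end{proposition}

\begin{proof}
Define $j_1\ge\dots\ge j_\ell$ by $j_\ell=0$ and $j_{i-1}=j_i+\Delta\cdot r(j_i+\Delta s)$, and put
\[
K=s+12+2k^w\big(3|\sigma|+|\F|\,2^\ell\,r(j_1)\big).
\]
These numbers depend only on $\Phi$, $p$, $\Delta$, and $k$. Pull the relations $Y_\alpha$ back from $\st G$ to obtain an admissible expansion $\st A^{\mathrm c}$ of $\st A$. Fix the sets $D_{X,\bar a}$ from (A2) and a tree decomposition of $\st A$.

\smallskip\emph{Step 1: An assignment for each bag.}
For a pattern $P$ and a non-empty $Q\subseteq P$, let $\partial Q$ be the set of variables that occur in both $Q$ and $P\setminus Q$. For $g\colon\partial Q\to A$, let $\W(P,Q,g)$ be the set of demands of those coherent conditionings of $Q$ that have a homomorphism to $\st A^{\mathrm c}$ extending $g$. For a node $z$ of the tree, let $E_z$ be the union of
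\begin{itemize}
\item the sets $D_{X,\bar a}$, for all guarded tuples $\bar a$ of $\st A$ that lie in the bag of $z$;
\item the sets $D\big(\W(P,Q,g),j_{|Q|}\big)$, for all $P$, $Q$, and $g$ with range in the bag of $z$.
\end{itemize}
Then $|E_z|\le K/2$. Going down from the root and using (G1) and (G2), choose good assignments $\omega_z$ on $E_z$ such that those of adjacent nodes agree on their common unknowns.

\smallskip\emph{Step 2: The colouring.}
Let $X\in\sigma$, and let $\bar a$ be guarded and of matching length. The bags containing $\bar a$ form a non-empty subtree. Hence the restriction $\alpha$ of $\omega_z$ to $D_{X,\bar a}$ is the same for all nodes $z$ of that subtree. For $Y\in\{X,\overline X\}$, put $\bar a$ into $Y$ if $Y_\alpha(\bar a)$ holds in $\st A^{\mathrm c}$. Unguarded tuples get no colour. The resulting expansion $\st N$ satisfies (V2), by (A2).

\smallskip\emph{Step 3: No pattern occurs.}
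Suppose that $h\colon P\to\st N$ is a homomorphism from a pattern. The image of each atom of $P$ is guarded, so we can \emph{place} the atom at a node whose bag contains its image. Let $P_z$ be the set of atoms placed at $z$ or below. Write $\W(Q)$ for $\W(P,Q,h|_{\partial Q})$. Say that a non-empty $Q\subseteq P$ is \emph{forced at $z$} if $\omega_z$ $j_{|Q|}$-forces $\W(Q)$.

\begin{claim}
For every node $z$, the set $P_z$ is empty or forced at $z$.
\end{claim}

\begin{proof}
We use induction from the leaves. The set $P_z$ is the disjoint union of the single atoms placed at $z$ and the sets $P_{z'}$ for the children $z'$ of $z$. It therefore suffices to prove three facts.

First, a single atom placed at $z$ is forced at $z$. For a $\tau$-atom, $h$ shows that its family contains the empty assignment. For a colour atom, $h$ shows that its family contains the condition $\alpha\subseteq\omega_z$ used in Step~2.

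Second, if $Q=P_{z'}$ is forced at a child $z'$, then it is forced at $z$. Each variable in $\partial Q$ occurs in an atom placed inside the subtree of $z'$ and in an atom placed outside it. Its image thus lies in the bags of both $z'$ and $z$. So $D(\W(Q),j_{|Q|})\subseteq E_{z'}\cap E_z$, where $\omega_{z'}$ and $\omega_z$ agree, and Lemma~\ref{lem:represent} applies.

Third, if disjoint sets $Q_1$ and $Q_2$ are forced at $z$, then so is $Q=Q_1\cup Q_2$. Both are forced at level $j_{|Q|-1}$. By Lemma~\ref{lem:combine}, it suffices to show that every good union $\beta_1\cup\beta_2$ with $\beta_i\in\W(Q_i)$ lies in $\W(Q)$. Let $h_i$ be a homomorphism witnessing $\beta_i\in\W(Q_i)$. A variable of $Q_i$ that occurs in the other set, or lies in $\partial Q$, belongs to $\partial Q_i$, where $h_i$ agrees with $h$. Hence $h_1\cup h_2$ is a function extending $h|_{\partial Q}$, and it witnesses $\beta_1\cup\beta_2\in\W(Q)$.
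\end{proof}

At the root, the claim shows that $\W(P)$ is non-empty. So a coherent conditioning of $P$ maps to $\st A^{\mathrm c}$, contrary to (A1). Hence $\st N$ is valid.
\end{proof}

\subsection{A proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{theorem}\label{thm:char}
For a connected GMSNP sentence $\Phi$, the following are equivalent:
\begin{enumerate}
\item $\Phi$ is Datalog-rewritable;
\item $\Phi$ has bounded treewidth duality;
\item $\st T_\Phi$ has bounded width;
\item $\Phi$ has a rewriting that is a $(2w,3w)$-program.
\end{enumerate}
\end{theorem}

\begin{proof}
``(1)$\Rightarrow$(2)'' is Lemma~\ref{lem:unfold}, ``(3)$\Rightarrow$(4)'' is Proposition~\ref{prop:easy}, and ``(4)$\Rightarrow$(1)'' is trivial.

``(2)$\Rightarrow$(3)'' Suppose that (3) fails, and let $k$ be arbitrary. Choose $K$ by Proposition~\ref{prop:treewidth} and then $\st G$ by Proposition~\ref{prop:ramsey}. We have $\st G^\tau\not\models\Phi$, whereas every structure of treewidth less than $k$ that maps to $\st G^\tau$ satisfies $\Phi$. So (2) fails.
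\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Phi$ as a disjunction of connected sentences $\Phi_1,\dots,\Phi_m$, as in Section~\ref{sec:connected}. Guess $I\subseteq[m]$. For each $i\notin I$, guess $j\in I$ and verify that $\Phi_i$ is contained in $\Phi_j$. For each $i\in I$, compute $\st T_{\Phi_i}$ and verify that it has bounded width. There are exponentially many verifications. Each takes nondeterministic doubly exponential time, by Theorem~\ref{thm:containment}, Lemma~\ref{lem:compute}, and Theorem~\ref{thm:finite}(3).

Suppose that all verifications succeed. Then $\Phi$ is equivalent to $\bigvee_{i\in I}\Phi_i$, and each of these disjuncts has a rewriting by Theorem~\ref{thm:char}. Take these programs with disjoint auxiliary symbols, and add a rule that derives a new goal from the conjunction of their goals. This is a rewriting of $\Phi$.

Conversely, suppose that $\Phi$ is Datalog-rewritable. Let $I$ select the disjuncts that are maximal under containment, one from each equivalence class. By Lemmas~\ref{lem:unfold} and~\ref{lem:disjuncts}, each $\Phi_i$ with $i\in I$ has bounded treewidth duality. By Theorem~\ref{thm:char}, all verifications can succeed.
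\end{proof}

\section{A closer look at rewritings}\label{sec:closer}

We first prove the two parts of Theorem~\ref{thm:secondary}, and then return to the definition of $\st T_\Phi$.

\subsection{The number of variables}

\begin{proof}[Proof of Theorem~\ref{thm:secondary}(1)]
In the preceding proof, $w(\Phi_i)\le w(\Phi)$ for all $i$. Use the programs from Theorem~\ref{thm:char}(4) for the disjuncts in $I$. The rule that combines them has no variables.
\end{proof}

\subsection{Answer variables}

An $n$-ary \emph{GMSNP query} $\mathcal Q$ consists of a GMSNP sentence $\Phi$ and an $n$-ary UCQ $q$ over $\tau\cup\sigma$. A tuple $\bar a$ is an \emph{answer} on $\st A$ if $q(\bar a)$ holds in every $\sigma$-expansion of $\st A$ that satisfies the clauses of $\Phi$. These are the queries of frontier-guarded disjunctive Datalog. Homomorphisms preserve answers, because expansions can be pulled back. Bienvenu et al.~\cite{BCLW} give effective translations of $(\mathrm{GFO},\mathrm{UCQ})$ and $(\mathrm{GNFO},\mathrm{UCQ})$ into equivalent queries of this form. A rewriting of $\mathcal Q$ is a Datalog program with an $n$-ary goal that computes the answers.

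\begin{proof}[Proof of Theorem~\ref{thm:secondary}(2)]
We move the answer tuple into the signature, as is done for MMSNP in~\cite{FKL}. For $m\le n$, let $\tau_m$ have a symbol $R_\pi$ for each $R\in\tau$ and each partial map $\pi$ from the positions of $R$ to $[m]$. Its arity, possibly zero, is the number of positions outside $\dom\pi$. A $\tau_m$-structure $\st B$ encodes a $\tau$-structure $\st B^*$ with new elements $\bar c=(c_1,\dots,c_m)$. The tuples of $R$ in $\st B^*$ arise from those of the relations $R_\pi$ by inserting $c_{\pi(i)}$ at each position $i\in\dom\pi$. For a surjection $\varepsilon\colon[n]\to[m]$, let $\mathcal Q_\varepsilon$ be the class of all $\st B$ such that $\bar c\circ\varepsilon$ is an answer on $\st B^*$.

A clause or rule about $\st B^*$ can be translated into clauses or rules about $\st B$. Replace some of its variables by elements of $\bar c$, in all possible ways, and absorb these elements into the symbols. Guards remain guards. Applied to the clauses of $\Phi$ and of $\neg q(\bar c\circ\varepsilon)$, this gives a GMSNP sentence for the complement of $\mathcal Q_\varepsilon$, possibly with nullary symbols. Applied to a rewriting of $\mathcal Q$, it gives a Datalog program for $\mathcal Q_\varepsilon$.

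Conversely, suppose that every $\mathcal Q_\varepsilon$ is definable in Datalog. For $\bar a\in A^m$, let $\st A_{\bar a}$ be the $\tau_m$-structure on $A$ in which $R_\pi$ is obtained from $R$ by fixing $a_{\pi(i)}$ at each position $i\in\dom\pi$. Then $\st A_{\bar a}^*$ is $\st A$ with an added twin $c_i$ of each $a_i$. So there is a homomorphism $\st A_{\bar a}^*\to\st A$ sending $\bar c$ to $\bar a$. If the entries of $\bar a$ are distinct, there is also one in the other direction sending $\bar a$ to $\bar c$. The answers on $\st A$ are therefore exactly the tuples $\bar a\circ\varepsilon$ with $\st A_{\bar a}\in\mathcal Q_\varepsilon$. A Datalog program computes them by carrying $\bar a$ in additional arguments.

It remains to decide whether $\mathcal Q_\varepsilon$ is definable in Datalog. For a set $S$ of nullary input symbols, let $\mathcal Q_{\varepsilon,S}$ arise by making exactly these symbols true. By monotonicity, $\mathcal Q_\varepsilon$ is equivalent to $\bigvee_S(\bigwedge S\wedge\mathcal Q_{\varepsilon,S})$. So it is definable in Datalog if and only if every $\mathcal Q_{\varepsilon,S}$ is. By branching over the values of the nullary existential symbols, we write the complement of $\mathcal Q_{\varepsilon,S}$ as a disjunction of GMSNP sentences, and hence of connected ones. The algorithm of Section~\ref{sec:proof} applies to every such disjunction.
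\end{proof}

\subsection{Why only increasing maps?}

Let $\st T'_\Phi$ be the expansion of $\st T_\Phi$ by the relations $\Res_{n,\iota}$ for all injective maps $\iota$. Theorem~\ref{thm:char} fails for $\st T'_\Phi$.

To see this, let $\Phi$ be the sentence~\eqref{eq:triangle}, a variant of an example from~\cite{BPR}. A digraph with a loop does not satisfy $\Phi$. Every other digraph does: order its vertices and colour each arc according to whether it ascends. So $\Phi$ has a rewriting with one rule.

On the other hand, $\st T'_\Phi$ pp-defines the relation of all triples $(t\circ(1,2),\,t\circ(2,3),\,t\circ(3,1))$ such that $t$ has length three and contains $R(1,2)$, $R(2,3)$, and $R(3,1)$. Recording whether a type contains $X(1,2)$ maps this relation to the Boolean not-all-equal relation. For a map in the other direction, take the two types of arcs in the countable homogeneous oriented graph that is universal for 2-colourings of arcs without a monochromatic directed triangle. All types of this graph are realised in finite substructures. Hence $\st T'_\Phi$ pp-constructs the not-all-equal structure and does not have bounded width~\cite{BKW}.

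\section{Conclusion and outlook}

Datalog-rewritability is \TWONEXP-complete for GMSNP, so colouring tuples instead of vertices does not raise the complexity of this problem. For a connected sentence, the only obstacle to a rewriting is that its structure of types can express linear equations.

The Ramsey witness in our proof is very large, but the algorithm never constructs it. Its size is harmless because treewidth duality does not depend on the size of the input. For the same reason, our proof gives no polynomial-time reduction from the CSP of $\st T_\Phi$ to $\Phi$.

We close with three questions. What is the exact complexity in Theorem~\ref{thm:secondary}(2), where the translation from ontologies is not efficient? Is a connected $\Phi$ rewritable into \emph{linear} Datalog exactly when the CSP of $\st T_\Phi$ is? Does Theorem~\ref{thm:char} extend to infinite families of patterns, such as those given by regular path queries? The last question needs a new idea, because the proof of Proposition~\ref{prop:treewidth} spends one level of forcing for each atom of a pattern.

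\end{document}
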